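\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^m}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reach and slices of submetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the reach of the fibers of a submetry of a Riemannian manifold. If the fibers are manifolds, we prove that their tangent spaces are spanned by Lipschitz vector fields, and we deduce a slice theorem.
\end{abstract}

\maketitle

\section{Introduction}

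\subsection{Subject and earlier work}
A \emph{submetry} is a map between metric spaces under which the image of each ball is the ball of equal radius around the image of the center. Riemannian submersions of complete manifolds, orbit maps of compact groups of isometries and quotient maps of closed singular Riemannian foliations are examples.

The structure theory of submetries $P:M\to Y$ of a Riemannian manifold $M$ is due to Kapovitch and Lytchak \cite{KL}. They proved that every fiber has positive reach. They also showed that $Y$ is stratified by manifolds $Y^l$, $0\le l\le m=\dim Y$, where $y\in Y^l$ if the maximal Euclidean factor of the tangent cone $T_yY$ is $\R^l$. Over $Y_{reg}=Y^m$ the map $P$ is a $\mathcal C^{1,1}$ Riemannian submersion, and every fiber over $Y\setminus\partial Y$ is a $\mathcal C^{1,1}$ submanifold. A submetry all of whose fibers are manifolds is called \emph{transnormal}.

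These results have been strengthened twice. Lytchak \cite{Ly} proved that $\exp_y$ is $(1+Cr^2)$-biLipschitz on small $r$-balls, that the strata have locally bounded curvature, and that the projections of nearby fibers onto a manifold fiber are Lipschitz open. Lytchak and Wilking \cite{LW} proved that the strata are smooth when $M$ is smooth, and obtained smoothness of the fibers in several situations.

These estimates are locally uniform along a single stratum. The constants in \cite{Ly} depend on the injectivity radius of $Y$, which tends to zero near lower strata, and no rate is given there for this decay. The comparison of $P$ with its differential near a singular fiber has remained open as well. It is the subject of \cite[Questions 1.14, 1.15]{KL}, and a slice is constructed in \cite{LW} only over strata of codimension one; see also \cite[Section 6]{LMR}. The present paper treats both problems.

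\subsection{Main results}
As in \cite{KL}, a Riemannian manifold is only required to have curvature locally bounded above and below in the sense of Alexandrov. The results are new for smooth metrics as well.

The \emph{reach} of a closed subset $L$ of a complete manifold is the supremum of all $r$ such that every point at distance less than $r$ from $L$ is joined to $L$ by only one shortest geodesic. Write $Y^{<l}=Y^0\cup\dots\cup Y^{l-1}$. Our first theorem replaces the positivity of the reach in \cite[Theorem 1.1]{KL} by a two-sided estimate.

\begin{thm}\label{thm: reach}
Let $M$ be a complete Riemannian manifold, $P:M\to Y$ a submetry and $K\subset Y$ compact. There is $c>0$ such that, for all $l$ and all $y\in K\cap Y^l$,
$$c\cdot\min\{1,d(y,Y^{<l})\}\ \le\ \reach (P^{-1}(y))\ \le\ d(y,Y^{<l})\,.$$
If $M$ is smooth and $|\sec|\le 1$, then $c$ can be chosen to depend only on $\dim M$ and a positive lower bound for the volume $\Hm(B_1(y))$.
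\end{thm}

Theorem \ref{thm: local} is a version without completeness. The reach of $P^{-1}(y)$ equals the injectivity radius of $Y$ at $y$. Thus Theorem \ref{thm: reach} is an injectivity radius estimate for non-collapsed quotients which assumes no upper curvature bound on the quotient. The spaces $\R^2/\mathbb Z_k$ show that the volume bound is needed.

As a consequence, the $\mathcal C^{1,1}$ regularity in \cite[Theorem 1.2]{KL} is controlled up to the singular set. The rate is optimal, as one sees from concentric spheres.

\begin{cor}\label{cor: regular}
Let $P:M\to Y$ be a submetry of a Riemannian manifold and let $K\subset M$ be compact. There is $C>0$ such that at every $x\in K\cap P^{-1}(Y_{reg})$ the vertical distribution has pointwise Lipschitz constant at most $C/\min\{1,d(P(x),Y\setminus Y_{reg})\}$.
\end{cor}

In spite of this blow-up, the vertical spaces have enough sections which stay Lipschitz across all strata. Call a vector field \emph{vertical} if it is everywhere tangent to the fibers. The next theorem answers \cite[Question 1.15]{KL}, the Lipschitz form of a problem going back to \cite{Molino} and \cite{Wilking}.

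\begin{thm}\label{thm: fields}
For a submetry $P:M\to Y$ of a Riemannian manifold, the following conditions are equivalent.
\begin{enumerate}
\item $P$ is transnormal.
\item Every vector tangent to a fiber extends to a vertical Lipschitz vector field on $M$ with compact support.
\item There are finitely many locally Lipschitz vector fields on $M$ whose linear span at each point is the tangent cone of the fiber.
\end{enumerate}
\end{thm}

Hence the components of the fibers of a transnormal submetry are the orbits of a group of biLipschitz homeomorphisms of $M$. One cannot replace Lipschitz by $\mathcal C^1$, even for the hyperbolic plane, because the fibers need not be $\mathcal C^2$, \cite[Example 6.9]{KL}.

The following slice theorem gives a positive answer to \cite[Question 1.14]{KL} in the biLipschitz category. For singular Riemannian foliations, where smooth vertical fields are part of the definition, the slice theorem is due to Mendes and Radeschi \cite{MR}. We denote by $\Pi^L$ the foot-point projection to a fiber $L$.

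\begin{thm}\label{thm: slice}
Let $P:M\to Y$ be a submetry of a Riemannian manifold, $y\in Y$ and $p\in L=P^{-1}(y)$. Assume that $y\notin\partial Y$ or that $P$ is transnormal. Then there are $r_0,C>0$ and an open embedding $\Psi$ of the ball $B_{r_0}(0)\subset T_pM$ into $M$, with $\Psi(0)=p$, such that:
\begin{enumerate}
\item $\Psi$ is $(1+Cr)$-biLipschitz on $B_r(0)$, for all $r\le r_0$.
\item $P\circ\Psi=\exp_y\circ D_pP$.
\item $\Pi^L(\Psi(v+h))=\Psi(v)$ whenever $v\in T_pL$, $h\perp T_pL$ and $|v+h|<r_0$.
\end{enumerate}
\end{thm}

Since $\exp_y$ is locally biLipschitz, \cite[Theorem 1.1]{Ly}, every submetry is locally biLipschitz equivalent to its differential at all points over $Y\setminus\partial Y$.

The proof of Theorem \ref{thm: reach} rests on a rigidity statement.

\begin{thm}\label{thm: cone}
Let $Q:\R^n\to Z$ be a submetry and $m=\dim Z$. If $\lim_{r\to\infty}r^{-m}\,\Hm(B_r(z))>0$ for some $z\in Z$, then $Z$ is isometric to one of its tangent cones.
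\end{thm}

The quotient of $\R^3$ by a one-parameter group of screw motions shows that the growth assumption cannot be dropped.

\subsection{Questions}
We do not settle whether a transnormal submetry with smooth fibers is generated by \emph{smooth} vector fields, as asked in \cite{LW}. A first step would be to answer the following question, where Theorem \ref{thm: fields} only provides biLipschitz maps.

\begin{quest}
Do the differentials of a transnormal submetry at two points of a connected fiber differ by a linear isometry?
\end{quest}

The constant in Theorem \ref{thm: reach} is found by contradiction.

\begin{quest}
Can $c$ be taken proportional to $\Hm(B_1(y))$ in the second part of Theorem \ref{thm: reach}?
\end{quest}

\subsection{Structure of the paper}
Section \ref{sec: prel} lists the results of \cite{KL} on which we rely. Theorem \ref{thm: cone} is proved in Section \ref{sec: cone} and Theorem \ref{thm: reach} in Section \ref{sec: reach}. Section \ref{sec: geod} contains estimates for geodesics and focal points which do not involve submetries. In Section \ref{sec: vert} we compare vertical spaces at nearby points; the central statement is Proposition \ref{prop: key}. In Section \ref{sec: fields} it is combined with the reach estimate to prove Theorems \ref{thm: fields} and \ref{thm: slice}.

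\section{Preliminaries}\label{sec: prel}

\subsection{Notation and known results}
From now on, $M$ is a connected $n$-dimensional Riemannian manifold and $P:M\to Y$ is a surjective local submetry onto a length space, \cite[Definition 2.7]{KL}. This class contains all submetries of $M$. It is closed under restriction to connected open subsets, if the image is given its length metric. We assume $m=\dim Y\ge1$, since everything is trivial otherwise.

Geodesics in $Y$ are minimizing and have unit speed. Geodesics in $M$ are locally minimizing and have constant speed. For vectors in a Euclidean cone we put $\langle a,b\rangle=|a||b|\cos\angle(a,b)$. Let $x\in M$ and $y=P(x)$. We use the following facts from \cite{KL}.

\smallskip
(F1) $Y$ is locally an Alexandrov space. If $\bar B_r(x)$ is compact, then curves of length at most $r$ from $y$ have lifts of the same length from $x$, called horizontal lifts. Moreover, $d_A\circ P=d_{P^{-1}(A)}$ on $B_{r/3}(x)$ for each set $A$ meeting $B_{r/3}(y)$. If the total spaces of a sequence of submetries converge, a subsequence converges to a submetry. See \cite[Lemmas 2.4, 2.8, Corollary 2.9, Proposition 3.1]{KL}.

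\smallskip
(F2) There is a differential $D_xP:T_xM\to T_yY$, which is a homogeneous submetry. The \emph{vertical cone} $V_x=(D_xP)^{-1}(0)$ is convex and is the tangent cone of the fiber. Its polar cone is the \emph{horizontal cone} $H_x$. The map $D_xP$ factors through the projection to $H_x$. It restricts to submetries from $H_x$ to $T_yY$ and from the unit vectors of $H_x$ to the space of directions $\Sigma_yY$. For a unit vector $h\in H_x$, the curve $P(\exp_x(th))$ is initially a geodesic with direction $D_xP(h)$. See \cite[Propositions 3.3, 5.4, 7.3, Corollary 3.4]{KL}.

\smallskip
(F3) If $y\in Y^l$, then $T_yY=\R^l\times C(\Sigma)$, where $\Sigma$ is empty or has diameter at most $\frac\pi2$. The set $Y^{<l}$ is closed, and a geodesic starting outside $Y^{<l}$ has no inner point in $Y^{<l}$. The \emph{injectivity radius} $\inj(y)$, the supremum of all $r$ such that each direction at $y$ is tangent to a geodesic of length $r$, is positive. See \cite[Corollary 1.5, Theorem 7.1, Lemma 10.1]{KL}.

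\smallskip
(F4) A fiber is a manifold if and only if it is a $\mathcal C^{1,1}$ submanifold, and if and only if all its vertical cones are linear spaces. This holds for the fibers over the open set $Y\setminus\partial Y$. If $P$ is transnormal, a geodesic with one horizontal velocity vector has only horizontal velocity vectors. See \cite[Propositions 6.1, 12.5, Theorem 12.4]{KL}.

\smallskip
(F5) Under a submetry of Alexandrov spaces, a Borel subset of the base has volume zero if and only if its preimage has, \cite[Corollary 4.6]{KL}.

\smallskip
We also use Toponogov comparison, the Bishop--Gromov inequality and the continuity of volume under convergence, \cite{BGP}.

\subsection{Bounded geometry}\label{subsec: bounded}
We say that $M$ has \emph{bounded geometry at scale $R$} at $x$ if $\bar B_{20R}(x)$ is compact, convex and uniquely geodesic, with curvature between $-(100R)^{-2}$ and $(100R)^{-2}$. On a compact subset of $M$ this holds for all small $R$.

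In such a ball, the second derivative of a squared distance function $d_z^2$ along a unit speed geodesic lies between $1$ and $4$. The lower curvature comparison holds in $B_{6R}(y)$, by the proof of \cite[Proposition 3.1]{KL}. Hence the endpoints $z,z'$ of two geodesics from $y$, with directions $\xi,\zeta$ and lengths $r,s\le R$, satisfy
\begin{equation}\label{eq: hinge}
d(z,z')\le r-s\langle\xi,\zeta\rangle+s^2/r\,.
\end{equation}
The same inequality holds at $x$ in $M$.

Let $h\in H_x$ be a unit vector such that $D_xP(h)$ is the direction of a geodesic of length $r\le R$. Then this geodesic is $P(\exp_x(th))$, $0\le t\le r$. Indeed, this is true for small $t$ by (F2), and a horizontal lift of the remaining part continues $\exp_x(th)$ as a shortest curve. In particular, for $L=P^{-1}(y)$ and all unit vectors $h\in H_x$,
\begin{equation}\label{eq: normal}
d_L(\exp_x(th))=t\qquad\text{for } 0\le t\le\min\{R,\inj(y)\}\,.
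\end{equation}
If $M$ is complete, the restriction $t\le R$ is unnecessary, and we get $\reach(L)\ge\inj(y)$. Conversely, normal geodesics minimize the distance to $L$ up to length $\reach(L)$, \cite[Propositions 1.1, 1.4]{KL2}. Thus $\reach(L)=\inj(y)$ in the complete case.

\subsection{Long geodesics}
The following is a quantitative form of the volume argument in \cite[Lemma 8.3]{KL}.

\begin{lem}\label{lem: long}
For $v_0>0$ there is $\tau=\tau(n,v_0)\in(0,1)$ with the following property. Let $M$ have bounded geometry at scale $R$ at $x$, and let $\Hm(B_R(y))\ge v_0R^m$. Then for each $\zeta\in\Sigma_yY$ there is a geodesic of length $\tau R$ from $y$ whose direction $\xi$ satisfies $|\langle\xi,\zeta\rangle|\ge\tau$.
\end{lem}

\begin{proof}
Let $R=1$, and suppose that the conclusion fails for $\tau$ and $\zeta$. Choosing geodesics from $y$, we obtain a map $\log:B_1(y)\setminus B_\tau(y)\to T_yY$ which shrinks distances by a factor of at most $2$. Its image lies in $\{u: |u|\le1,\ |\langle u,\zeta\rangle|\le\tau\}$.

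Iterated logarithm maps give a non-contracting map $\Sigma_yY\to\mathbb S^{m-1}$ which preserves the distance to $\zeta$. The cone over this map sends the above set into a slab of width $2\tau$ in the unit ball of $\R^m$. Therefore $v_0\le C(n)(\tau^m+\tau)$, which is false for small $\tau$.
\end{proof}

\section{Submetries of Euclidean spaces}\label{sec: cone}

In this section $Q:\R^n\to Z$ is as in Theorem \ref{thm: cone}, with $m\ge1$. The space $Z$ is non-negatively curved. By the Bishop--Gromov inequality there is $v_0>0$ with $\Hm(B_r(z))\ge v_0r^m$ for all $z$ and $r$.

\subsection{A convex fiber}
We follow the soul construction of Cheeger and Gromoll. Boltner \cite{Bol}, extending work of Gromoll and Walschap, used it to find an affine leaf in any equidistant foliation of $\R^n$.

\begin{lem}\label{lem: convex}
Some fiber of $Q$ is convex.
\end{lem}

\begin{proof}
For a ray $\gamma$ in $Z$, put $b_\gamma=\lim_{t\to\infty}(t-d_{\gamma(t)})$. The function $b_\gamma\circ Q=\lim(t-d_{Q^{-1}(\gamma(t))})$ is convex on $\R^n$.

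Consider the family of non-empty compact sets $S\subset Z$ with convex preimage. Since geodesics lift to segments, a set with convex preimage contains every geodesic between two of its points. The intersection of the sets $\{b_\gamma\le0\}$, over all rays $\gamma$ from a fixed point $z_0$, contains $z_0$ but no ray from $z_0$. So it is compact and belongs to the family. By Zorn's lemma the family has a minimal element $S$. Every function $b_\gamma$ is constant on $S$, because its minimum set in $S$ belongs to the family.

Suppose that $S$ has two points. Let $z$ be the midpoint of a geodesic between them and $\zeta$ a direction of this geodesic at $z$. Lemma \ref{lem: long}, with $R\to\infty$, gives a ray $\gamma$ from $z$ which is not orthogonal to $\zeta$. It makes an acute angle with one half of the geodesic. By comparison, $b_\gamma$ is not constant on that half, a contradiction.
\end{proof}

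\subsection{Independence of the base point}
The passage from a set of positive volume to all fibers in the next proof is taken from the proof of \cite[Proposition 8.9]{KL}.

\begin{proof}[Proof of Theorem \ref{thm: cone}]
Let $K=Q^{-1}(o)$ be a convex fiber, $K^\circ$ its relative interior, and $H$ the orthogonal complement of its affine hull. For $x\in K^\circ$ we have $H_x=H$. By (F2), the restriction $Q_x:H\to T_oZ$ of $D_xQ$ is a submetry.

Since $d_K(x+h)=|h|$ for $h\in H$, every direction at $o$ is tangent to a ray. Hence $\exp_o:T_oZ\to Z$ is a $1$-Lipschitz homeomorphism, and
\begin{equation}\label{eq: Qx}
Q(x+h)=\exp_o(Q_x(h))\qquad\text{for } x\in K^\circ,\ h\in H\,.
\end{equation}
In particular, $Q_x(h)$ is continuous in $x$. We claim that it does not depend on $x$.

As $t\to\infty$, the metrics $\frac1t\,d(\exp_o(ta),\exp_o(tb))$ on $T_oZ$ decrease to a pseudo-metric, uniformly on bounded sets. Let $E:T_oZ\to Z_\infty$ be the projection to the associated metric space. It is $1$-Lipschitz and preserves the distance to the origin. The space $Z_\infty$ is the limit of $(\frac1tZ,o)$, so $\Hm(Z_\infty)>0$. For each ball $B\subset T_oZ$ we have
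$$\int_{Z_\infty}\#(B\cap E^{-1}(e))\,d\Hm(e)\le\Hm(B)<\infty\,,$$
by \cite[2.10.11]{Federer}. Thus almost all fibers of $E$ are finite. Hence the union $G\subset T_oZ$ of the finite fibers is not a null set.

For $x,x'\in K^\circ$ we have $d(Q(x+th),Q(x'+th))\le|x-x'|$. So $E(Q_x(h))$ is independent of $x$. As $K^\circ$ is connected, the set $Q_x^{-1}(a)$ is independent of $x$ for each $a\in G$. Therefore so is the number
$$d(a,Q_x(h))=d(Q_x^{-1}(a),h)\,,\qquad a\in G,\ h\in H\,.$$

To finish the proof of the claim, it suffices to see that $\{d_b=d_{b'}\}$ is a null set for any $b\ne b'$ in $T_oZ$. Its preimage under $Q_x$ is $\{d_F=d_{F'}\}$, for two disjoint closed sets $F,F'\subset H$. At almost every point of this preimage, $d_F$ and $d_{F'}$ have equal gradients. This would force the nearest points in $F$ and $F'$ to coincide. So the preimage is a null set, and (F5) applies.

Now fix $x\in K^\circ$ and $\eps>0$ such that $K^\circ$ contains the $\eps$-ball around $x$ in the affine hull. Let $a,b\in T_oZ$ satisfy $s=d(\exp_oa,\exp_ob)<\eps$, and choose $h\in Q_x^{-1}(a)$. There is a point over $\exp_ob$ at distance $s$ from $x+h$. It has the form $x'+h'$ with $x'\in K^\circ$ and $h'\in H$. By \eqref{eq: Qx} and the claim, $Q_x(h')=b$. Hence $d(a,b)\le|h-h'|\le s$. Thus $\exp_o^{-1}$ is locally $1$-Lipschitz on the length space $Z$, and $\exp_o$ is an isometry.
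\end{proof}

\section{The reach of the fibers}\label{sec: reach}

\subsection{A criterion}
The first lemma makes quantitative an argument based on Bangert's characterization of positive reach; compare \cite{Bangert} and \cite[Theorems 6.5, 8.7]{KL}.

\begin{lem}\label{lem: criterion}
Let $M$ have bounded geometry at scale $R$ at $x$, and let $0<r\le R$ and $0<\beta\le1$. Assume that for each $\zeta\in\Sigma_yY$ there is a geodesic of length $r$ from $y$ whose direction $\xi$ satisfies $\langle\xi,\zeta\rangle\ge\beta$. Then $\inj(y)\ge\beta r/16$.
\end{lem}

\begin{proof}
Put $L=P^{-1}(y)$, $A=\{d_y=r\}$ and $F=d_A\circ P$. Then $F=r$ on $L$. By (F1), $F''\le4/r$ along unit speed geodesics in $B_{r/2}(x)$. By the assumption and \eqref{eq: hinge},
$$F\le r-\tfrac\beta2\,d_L\qquad\text{on } B_{\beta r/2}(x)\,.$$

Let $x'\in L$ with $0<s=d(x,x')<\beta r/2$, and let $\alpha:[0,s]\to M$ be the geodesic from $x$ to $x'$. Then $F(\alpha(t))\ge r-2t(s-t)/r$, and so $d_L(\alpha(t))\le4ts/(\beta r)$. Letting $t\to0$, we obtain for every unit vector $h\in H_x$
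$$\langle h,\dot\alpha(0)\rangle\le d(\dot\alpha(0),V_x)=|D_xP(\dot\alpha(0))|\le 4s/(\beta r)\,.$$

Put $t=\beta r/16$ and $z=\exp_x(th)$. If some $x'\in L$ had $d(z,x')<t$, then $s<2t$, and the convexity of $d_z^2$ would give
$$d(z,x')^2\ge t^2-2ts\,\langle h,\dot\alpha(0)\rangle+s^2/2\ge t^2\,.$$
Hence $d_L(z)=t$. So the geodesic $xz$ projects to a geodesic with direction $D_xP(h)$, and this direction is arbitrary.
\end{proof}

\subsection{Strainers}
Fix $\eps_0=\frac1{100n}$ and $1\le l\le m$. As in \cite{BGP}, an \emph{$l$-strainer} at $z$ is a collection of points $a_{\pm1},\dots,a_{\pm l}$ with the following property. The comparison angle at $z$, for curvature $-1$, between $a_i$ and $a_k$ exceeds $\frac\pi2-\eps_0$ for $k\ne i$, and exceeds $\pi-\eps_0$ for $k=-i$. The \emph{length} of the strainer is $\min_i d(z,a_i)$. In a region of curvature $\ge-1$, moving the points $a_i$ towards $z$ along geodesics gives a strainer again.

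\begin{lem}\label{lem: strainer}
Let $T=\R^k\times C(\Sigma)$, with $\Sigma$ as in {\rm (F3)}. Let $\xi_{\pm1},\dots,\xi_{\pm l}\in T$ be unit vectors with pairwise angles at least $\frac\pi2-\eps_0$ and with $\angle(\xi_i,\xi_{-i})\ge\pi-\eps_0$. Then $k\ge l$. If $k=l$, then for every $\zeta=(u,u')\in T$ there is $i$ with $\langle\zeta,\xi_i\rangle\ge|u|/(2\sqrt n)$.
\end{lem}

\begin{proof}
Scalar products in $C(\Sigma)$ are non-negative. Hence the scalar product of two vectors in $T$ is at least that of their components in $\R^k$. The components $u_i$ of the $\xi_i$ therefore satisfy $\langle u_i,u_{-i}\rangle\le-\cos\eps_0$, and $\langle u_i,u_j\rangle\le\eps_0$ for $i\ne j$. It follows that
$$|u_i|\ge\cos\eps_0,\qquad |u_i+u_{-i}|\le\eps_0,\qquad |\langle u_i,u_j\rangle|\le2\eps_0\quad(j\ne\pm i)\,.$$
So the Gram matrix of $u_1,\dots,u_l$ is $\frac1{50}$-close to the identity. Both statements follow.
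\end{proof}

\subsection{The estimate}
We now prove the local form of Theorem \ref{thm: reach}.

\begin{thm}\label{thm: local}
For $v_0>0$ there is $c=c(n,v_0)>0$ with the following property. Let $M$ have bounded geometry at scale $R$ at $x$. Let $y=P(x)\in Y^l$ and $\Hm(B_R(y))\ge v_0R^m$. Put $\delta=\min\{R,d(y,Y^{<l})\}$. Then
$$c\,\delta\le\min\{R,\inj(y)\}\le\delta\,.$$
\end{thm}

\begin{proof}
We may assume $R=1$. A point $z\neq y$ with $d(y,z)<\min\{1,\inj(y)\}$ is an inner point of a geodesic from $y$. By (F3) it is not in $Y^{<l}$. This proves the upper bound.

\emph{Step 1: If $l\ge1$, there is an $l$-strainer of length at least $c_1\delta$ at $y$, with $c_1=c_1(n,v_0)>0$.}

For $z\in B_1(y)$, let $\str(z)$ be the supremum of the lengths of $l$-strainers at $z$ contained in $B_1(z)$. On $B_\delta(y)$ this function is positive and lower semicontinuous. Suppose that there are examples $P_j:M_j\to Y_j$, with the same $n,m,l,v_0$, for which
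$$N_j:=\frac{\delta_j}{8\str(y_j)}\to\infty\,.$$

We use the usual point-picking argument. Start with $z=y_j$. If the ball of radius $N_j\str(z)$ around $z$ contains a point where $\str<\frac12\str(z)$, replace $z$ by that point and repeat. The total displacement is at most $\delta_j/4$, and $\str$ has a positive lower bound on $\bar B_{\delta_j/2}(y_j)$. So the process stops at a point $z_j$. With $s_j=\str(z_j)$, we have $s_j\to0$ and
$$\str\ge s_j/2\qquad\text{on } B_{N_js_j}(z_j)\,.$$

Rescale by $1/s_j$, taking as base points $z_j$ and a preimage of $z_j$ in $B_1(x_j)$. The total spaces converge to $\R^n$. By (F1), a subsequence of the maps converges to a submetry $Q:\R^n\to(Z,z_\infty)$. The Bishop--Gromov inequality gives $\Hm(B_r(z_j))\ge v_1r^m$ for $r\le2$, with $v_1=v_1(n,v_0)>0$. By the continuity of volume, $Z$ has dimension $m$ and satisfies the assumption of Theorem \ref{thm: cone}. Thus $Z$ is isometric to $T_oZ$ for some $o\in Z$.

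Choose $o_j\in Y_j$ converging to $o$. For large $j$ there is an $l$-strainer at $o_j$ whose points all lie at distance $s_j/3$ from $o_j$. The directions from $o$ to the limits of these points satisfy the assumptions of Lemma \ref{lem: strainer}. Hence $T_oZ$, and therefore $Z$, splits off $\R^l$. Approximating the points $z_\infty\pm3e_i$, where $e_i$ is the standard basis of this factor, we find $l$-strainers of length greater than $2s_j$ at $z_j$. This contradicts the definition of $s_j$.

\emph{Step 2: The lower bound.} Let $\tau$ be given by Lemma \ref{lem: long}, and let $\zeta=(u,u')$ be a unit vector in $T_yY=\R^l\times C(\Sigma)$.

If $|u|\ge\tau$, then $l\geq 1$. By Step 1 and Lemma \ref{lem: strainer}, the direction $\xi$ of some geodesic of length $c_1\delta$ satisfies $\langle\zeta,\xi\rangle\ge\tau/(2\sqrt n)$.

If $|u|<\tau$, then $\langle\zeta,\xi\rangle>-\tau$ for all $\xi\in\Sigma_yY$. Hence the geodesic of length $\tau$ from Lemma \ref{lem: long} satisfies $\langle\zeta,\xi\rangle\ge\tau$.

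Now Lemma \ref{lem: criterion} applies with $r=\min\{c_1,\tau\}\cdot\delta$ and $\beta=\tau/(2\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: reach}]
By Subsection \ref{subsec: bounded}, the reach equals $\inj(y)$. The upper bound follows from (F3) as above. The set $K$ is the image of a compact subset of $M$, on which $R$ and $v_0$ can be chosen uniformly. So Theorem \ref{thm: local} gives the lower bound.

Let $M$ be smooth with $|\sec|\le1$. The unit ball in $T_xM$, with the metric pulled back by $\exp_x$, has bounded geometry at scale $10^{-3}$ at the origin. The map $P\circ\exp_x$ is a local submetry of this ball onto $B_1(y)$. The Bishop--Gromov inequality and Theorem \ref{thm: local} give the last statement.
\end{proof}

\section{Families of geodesics}\label{sec: geod}

\subsection{The local setting}\label{subsec: setting}
Fix $p\in M$. By Nikolaev's theorems, \cite[Sections 14, 15]{BN}, the metric $g$ is $\mathcal C^1$ in harmonic coordinates, and it is locally a $\mathcal C^1$-limit of smooth metrics $g_k$ with uniformly bounded curvature. Harmonic coordinates belong to the $\mathcal C^{1,1}$ atlas used in \cite{KL}, by \cite{KL2}. If $g$ is smooth, any smooth chart will do.

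We identify a neighborhood of $p$ with an open subset of $\R^n$ by such a chart, with $p=0$ and $g_p$ the standard scalar product. From now on $|\cdot|$ is the Euclidean norm, while balls refer to $g$. A dot denotes a derivative in the chart, a prime a covariant derivative, and $\Gamma$ the Christoffel symbols.

Choose $R\le1$ so small that the following holds, for $U=B_{10R}(p)$. The ball $B_{100R}(p)$ is relatively compact in the chart. On this ball, Euclidean and Riemannian norms and distances differ by a factor of at most $2$. The manifold has bounded geometry at scale $R$ at each point of $U$. Finally, if $P(p)\in Y^{l_0}$, then $P(U)$ does not meet $Y^{<l_0}$.

The letters $c$ and $C$, and the constants in $O(\cdot)$, now stand for positive numbers which depend only on $P$, $p$, the chart and $R$. They may change from line to line.

\subsection{Pairs of geodesics}
The constant in the next lemma does not grow when $R$ is decreased. We decrease $R$ as needed for the lemma and for \eqref{eq: pair}, and then keep it fixed.

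\begin{lem}\label{lem: pair}
Let $\gamma_0,\gamma_1$ be geodesics in $U$ of speed at most $2$, defined between the times $t_1$ and $t_2=t_1+t$, where $|t|\le2R$. Put $\Delta=\gamma_1-\gamma_0$. There are matrices $A=I+O(|t|)$ and $B=O(1)$ with
\begin{equation}\label{eq: second}
\big|A\Delta(t_2)-\Delta(t_1)-t\big(\dot\Delta(t_1)+B\Delta(t_1)\big)\big|\le Ct^2\big(|\Delta(t_1)|+|\Delta(t_2)|\big).
\end{equation}
If $\gamma_1\to\gamma_0$, then $A$ converges to the parallel transport along $\gamma_0$ from $t_2$ to $t_1$, and $B$ converges to $\Gamma(\dot\gamma_0(t_1),\cdot)$.
\end{lem}

\begin{proof}
For $s\in[0,1]$, let $\alpha_s$ be the shortest geodesic with $\alpha_s(t_i)=\gamma_0(t_i)+s\Delta(t_i)$. Let $A_s$ be the parallel transport along $\alpha_s$ from $t_2$ to $t_1$, and $B_s=\Gamma(\dot\alpha_s(t_1),\cdot)$. Define $A$ and $B$ as their integrals over $s$.

If $g$ is smooth, $J=\partial_s\alpha_s$ is a Jacobi field with $J(t_i)=\Delta(t_i)$. Since $|J''|\le C|J|$ and $t$ is small, $|A_sJ(t_2)-J(t_1)-tJ'(t_1)|$ is bounded by the right side of \eqref{eq: second}. Moreover, $J'(t_1)=\partial_s\dot\alpha_s(t_1)+B_s\Delta(t_1)$. Integration over $s$ gives \eqref{eq: second}.

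In general, apply this to the $g_k$-geodesics with the same endpoints. They converge in $\mathcal C^1$ to the $\alpha_s$, and their parallel transports converge as well.
\end{proof}

Absorbing $|\Delta(t_2)|$ on the right side, we get the form used most often:
\begin{equation}\label{eq: pair}
\Delta(t)=\Delta(0)+t\dot\Delta(0)+O\big(|t|\,|\Delta(0)|+t^2|\dot\Delta(0)|\big)\,.
\end{equation}
Applying \eqref{eq: second} from both ends also gives $|\dot\Delta(t)-\dot\Delta(0)|\le C(|\Delta(0)|+|\Delta(t)|)$. So the geodesic flows of $g$ and of the $g_k$ are uniformly Lipschitz.

\subsection{Jacobi fields}
Let $L\subset B_{5R}(p)$ be a $\mathcal C^{1,1}$ submanifold. At almost every $x\in L$ it is twice differentiable and has shape operators $S_\eta$. We write $\top$ for the $g$-orthogonal projection to $T_xL$. The constants in the rest of this section do not depend on $L$. For smooth $g$ the next lemma is standard, with $\mathcal R$ the Jacobi operator.

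\begin{lem}\label{lem: jacobi}
For almost every $(x,\eta)$ in the unit disc bundle of the normal bundle of $L$, the following holds along $\gamma(t)=\exp_x(t\eta)$, $|t|\le R$. There is a measurable field $\mathcal R$ of symmetric endomorphisms, with $\|\mathcal R\|\le C$, such that each solution of
\begin{equation}\label{eq: jacobi}
J''+\mathcal RJ=0,\qquad J(0)\in T_xL,\qquad J'(0)^\top=-S_\eta J(0)
\end{equation}
comes from a family of geodesics $\gamma_s$ starting normally on $L$. This means that, for all $t$,
$$\gamma_s(t)=\gamma(t)+sJ(t)+o(s),\qquad\dot\gamma_s(t)=\dot\gamma(t)+s\dot J(t)+o(s)\,.$$
\end{lem}

\begin{proof}
Parametrize the normal bundle locally by a biLipschitz map defined on an open subset of $\R^n$. Let $F_t(a)$ be the point at time $t$ of the normal geodesic with parameter $a$. For almost every $a$, the maps $F_t$ and $\dot F_t$ are differentiable at $a$ for all rational $t$, and $L$ is twice differentiable at $F_0(a)$.

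For $b\in\R^n$ put $\Delta_s(t)=F_t(a+sb)-F_t(a)$. The quotients $\Delta_s/s$ are uniformly Lipschitz in $t$. So they converge for all $t$ to a field $J=J_b$, which is linear in $b$. By the Weingarten equation and a dimension count, the initial values of the fields $J_b$ are exactly those allowed in \eqref{eq: jacobi}.

Fix $t_1$, and let $W$ be an accumulation value of $(\dot\Delta_s+\Gamma(\dot\gamma,\Delta_s))(t_1)/s$ as $s\to0$. In a parallel frame along $\gamma$, Lemma \ref{lem: pair} gives
$$|J(t_2)-J(t_1)-(t_2-t_1)W|\le C(t_2-t_1)^2(|J(t_1)|+|J(t_2)|)$$
for all $t_2$. Hence $W=J'(t_1)$, which proves the expansion of $\dot\gamma_s$. Exchanging $t_1$ and $t_2$, we see that $J'$ is Lipschitz and that $|J''|\le C|J|$ almost everywhere.

The conormal bundle of $L$ is Lagrangian, and so are its images under the geodesic flows of the smooth metrics $g_k$. In other words, $\sum_i d\xi_i\wedge dF^i=0$ almost everywhere for the Lipschitz maps $(F,\xi)$ into $T^*M$ which parametrize these images. Since $d\xi_i\wedge dF^i=d(\xi_i\,dF^i)$ as distributions, this identity passes to uniform limits of uniformly Lipschitz maps. Thus, for almost every $a$, any two of our fields satisfy $g(J_1',J_2)=g(J_1,J_2')$ at rational times, and hence at all times. It follows that $g(J_1'',J_2)=g(J_1,J_2'')$ almost everywhere.

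So, for almost every $t$, the rule $J_b(t)\mapsto-J_b''(t)$ defines a bounded linear map $N$ on a subspace of $T_{\gamma(t)}M$, and $N$ is symmetric on that subspace. Let $E$ be the orthogonal projection onto the subspace. Then $\mathcal R=NE+(NE)^*-ENE$ is a symmetric extension of $N$ with the required properties.
\end{proof}

\subsection{Focal points}
Solutions of \eqref{eq: jacobi} are called \emph{$L$-Jacobi fields}. In a parallel frame, a solution with $J(t)=0$, for small $t\ne0$, satisfies
\begin{equation}\label{eq: focal}
J'(s)=-J(0)/t+O(|t|\,|J(0)|)\qquad\text{for $s$ between $0$ and $t$}.
\end{equation}
In Euclidean space, such initial values $J(0)$ are the eigenvectors of $S_\eta$ with eigenvalue $1/t$. The following lemma is a substitute for this fact. The almost orthogonality of focalizing fields used in its proof is well known; see, for instance, \cite[Section 3]{LW}.

\begin{lem}\label{lem: focal}
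There is $T\in(0,R/4]$ such that the following holds for $(x,\eta)$ as in Lemma \ref{lem: jacobi}. Let $w\in T_xL$ satisfy $|w|\le\Lambda$. Assume that
$$|g_x(w,J(0))|\le\Lambda\,|t|\,|J(0)|$$
whenever $J$ is an $L$-Jacobi field with $J(t)=0$ and $0<|t|\le T$. Then $|S_\eta w|\le C\Lambda$.
\end{lem}

\begin{proof}
Work in a parallel orthonormal frame. Let $D_0,D_1$ be the matrix solutions of $D''+\mathcal RD=0$ with $D_0(0)=D_1'(0)=I$ and $D_0'(0)=D_1(0)=0$. The solution with $J(0)=e$ and $J(t)=0$ has $J'(0)=-G(t)e$, where $G=D_1^{-1}D_0$. The matrix $G(t)$ is symmetric, because the Wronskian of two such solutions vanishes. Moreover,
$$G(t)=t^{-1}I+O(|t|),\qquad G'(t)=-t^{-2}I+O(1)\,.$$

For $|\lambda|\ge1/T$, define a symmetric endomorphism $E(\lambda)$ of $T_xL$ by
$$(G(1/\lambda)e)^\top=\lambda e+E(\lambda)e\,.$$
Extend $E$ affinely over $[-1/T,1/T]$. Then $\|E\|\le CT$, and $E$ is $CT^2$-Lipschitz. Fix $T$ with $CT^2\le\frac1{2n}$.

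The ordered eigenvalues of $\lambda I+E(\lambda)-S_\eta$ are continuous in $\lambda$ and run from $-\infty$ to $\infty$. Let $\lambda_i$ be a zero of the $i$-th one, for $1\le i\le\dim T_xL$. Choose unit vectors $e_i$ with
$$S_\eta e_i=\lambda_ie_i+E(\lambda_i)e_i\,,$$
mutually orthogonal when the $\lambda_i$ coincide. By symmetry,
$$(\lambda_i-\lambda_j)\langle e_i,e_j\rangle=\langle(E(\lambda_j)-E(\lambda_i))e_i,e_j\rangle\,.$$
Hence $|\langle e_i,e_j\rangle|\le\frac1{2n}$ for all $i\ne j$. So it suffices to bound the numbers
$$\langle S_\eta w,e_i\rangle=\lambda_i\langle w,e_i\rangle+O(\Lambda)\,.$$
If $|\lambda_i|<1/T$, the bound is clear. Otherwise $e_i$ is the initial value of an $L$-Jacobi field vanishing at $1/\lambda_i$, and the assumption applies.
\end{proof}

\section{Variation of vertical spaces}\label{sec: vert}

\subsection{Fibers as graphs}
We stay in the setting of Subsection \ref{subsec: setting}. When $V_z$ is a linear space, $\pi_z$ denotes the Euclidean orthogonal projection onto $V_z$, and $\nu_z=I-\pi_z$. Put
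$$\rho(q)=\min\{R,\inj(P(q))\}\,.$$

In this section $q$ is a point of $B_{4R}(p)$ such that all fibers over $B_{\rho(q)}(P(q))$ are manifolds. This condition is automatic if $P$ is transnormal. By the upper bound in Theorem \ref{thm: local}, it also holds if $P(q)\in Y_{reg}$. We write $\rho=\rho(q)$ and let $L$ be the fiber through $q$.

For $x,x'\in L\cap B_{c\rho}(q)$ we have
\begin{equation}\label{eq: federer}
|\nu_x(x'-x)|\le C|x-x'|^2/\rho,\qquad\|\pi_x-\pi_{x'}\|\le C|x-x'|/\rho\,.
\end{equation}
The first inequality follows from \eqref{eq: normal} and \eqref{eq: hinge}, since $H_x$ is linear and $\exp_x^{-1}(x')=x'-x+O(|x'-x|^2)$. The second is the standard bound for the tangent spaces of a submanifold in terms of its reach, \cite[Lemma 2.4]{Ly}.

Thus, after decreasing $c$, secants and tangent spaces of $L$ near $q$ make small angles with $V_q$. Since $L$ is closed, there is a $\mathcal C^{1,1}$ map $f:\{\sigma\in V_q:|\sigma|<c\rho\}\to V_q^\perp$ with
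$$f(0)=0,\qquad Df(0)=0,\qquad\|Df\|\le1,\qquad\|D^2f\|\le C/\rho\,,$$
such that the points $q+\sigma+f(\sigma)$ lie in $L\cap B_{R/2}(q)$ and include all $x\in L$ with $|x-q|<c\rho$.

\begin{lem}\label{lem: root}
For $z\in B_\rho(q)$ we have $\|\nu_z\pi_q\|\le C\sqrt{|z-q|/\rho}$.
\end{lem}

\begin{proof}
Put $s=|z-q|$ and $t=\sqrt{s\rho}$. We may assume that $s/\rho$ is positive and small. Let $w\in V_q$ be a unit vector, and put $q_\pm=q\pm tw+f(\pm tw)\in L$.

Let $w^H$ be the $g_z$-orthogonal projection of $w$ to $H_z$; we may assume $w^H\ne0$. Apply Lemma \ref{lem: long} at $z$ to the direction of $D_zP(w^H)$, with $\tau$ uniform on $U$. By (F2), we can lift the resulting direction to a unit vector $h\in H_z$ without changing the angle. Then
$$|g_z(h,w)|\ge c\,|w^H|\ge c\,|\nu_zw|\,.$$

The geodesic from $z$ to $z'=\exp_z(\tau Rh)$ projects to a geodesic. Hence $d(z',q_\pm)\ge d(P(z'),P(q))\ge\tau R-2s$. By \eqref{eq: hinge}, $g_z(h,q_\pm-z)\le2s+Ct^2\le Cs$. Since $q_\pm-z=\pm tw+O(s)$, we get $|g_z(h,w)|\le Cs/t$.
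\end{proof}

\subsection{Transport along horizontal geodesics}
The next lemma refines the method of \cite[Theorem 5.2]{Ly}. The new point is that the bending of $L$ enters only in the direction $w$.

\begin{lem}\label{lem: transport}
There is $\theta_0\in(0,1)$ with the following property. Let $0<r\le\theta_0\rho$, and let $\gamma:[0,r]\to M$ be a unit speed geodesic starting horizontally at $q$. Let $w\in V_q$ and $\Lambda>0$ satisfy
$$|w|\le\Lambda,\qquad|\nu_{\gamma(r)}w|\le\Lambda r,\qquad\|Df(\eps w)\|\le\Lambda\eps\ \text{ for small }\eps>0\,.$$
Then there is $a\in V_q$ with $|a-w|\le C\Lambda r$ and $|\nu_{\gamma(t)}a|\le C\Lambda t$ for all $t\in[0,r]$.
\end{lem}

\begin{proof}
Put $u=\pi_{\gamma(r)}w$, and choose points $\gamma(r)+\eps u+o(\eps)$ in the fiber through $\gamma(r)$. Let $\gamma_\eps$ be horizontal lifts of $P\circ\gamma$ ending at these points. By \eqref{eq: normal}, $\gamma$ is the only shortest curve from $L$ to $\gamma(r)$. Hence $\gamma_\eps\to\gamma$. Write $\gamma_\eps(0)=q+\sigma_\eps+f(\sigma_\eps)$ and set
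$$a_\eps=\frac{\gamma_\eps(0)-q}\eps,\qquad b_\eps=\frac{\dot\gamma_\eps(0)-\dot\gamma(0)}\eps,\qquad N_\eps=|a_\eps-w|+r|b_\eps|\,.$$

We need three estimates. First, \eqref{eq: pair} and $|u-w|\le\Lambda r$ give
$$|(a_\eps-w)+rb_\eps|\le C\Lambda r+C\theta_0N_\eps+o(1)\,.$$
Second, $Df(0)=0$ gives
$$d(a_\eps-w,V_q)\le o(1)\cdot(\Lambda+N_\eps)\,.$$
Third, $\dot\gamma_\eps(0)$ is $g$-orthogonal to $e+Df(\sigma_\eps)e$ for each unit vector $e\in V_q$. Therefore
$$|g_q(b_\eps,e)|\le C|a_\eps|+\frac C\eps\|Df(\sigma_\eps)\|\le C\Lambda+\frac C\rho|a_\eps-w|\,,$$
where we compared $Df(\sigma_\eps)$ with $Df(\eps w)$. Hence
$$d(rb_\eps,H_q)\le C\Lambda r+C\theta_0N_\eps\,.$$

Since $V_q$ and $H_q$ are $g_q$-orthogonal, the three estimates imply
$$N_\eps\le C\Lambda r+(C\theta_0+o(1))N_\eps+o(1)\,.$$
For small $\theta_0$ we conclude that $\limsup N_\eps\le C\Lambda r$.

Along a subsequence, $a_\eps\to a\in V_q$ and $b_\eps\to b$, with $|a-w|\le C\Lambda r$ and $|a|,|b|\le C\Lambda$. The points $\gamma_\eps(t)$ and $\gamma(t)$ lie in one fiber. So the accumulation values of $(\gamma_\eps(t)-\gamma(t))/\eps$ belong to $V_{\gamma(t)}$. By \eqref{eq: pair}, they lie within $C\Lambda t$ of $a$.
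\end{proof}

The following estimate is essentially due to Lytchak, \cite[Theorem 5.2]{Ly}. We include the short proof because the dependence on $\rho$ matters.

\begin{prop}\label{prop: linear}
Let $q\in B_{3R}(p)$. Then $\|\nu_z\pi_q\|\le C|z-q|/\rho(q)$ for all $z\in U$ at which $V_z$ is linear.
\end{prop}

\begin{proof}
Let $r=\theta\rho$ with $\theta\le\theta_0$. Suppose first that $z=\gamma(t)$, with $\gamma$ as in Lemma \ref{lem: transport}. By Lemma \ref{lem: root}, every unit vector $w\in V_q$ satisfies the assumptions of Lemma \ref{lem: transport} with $\Lambda=C/(\sqrt\theta\rho)$. Thus $|a-w|\le C\sqrt\theta$. Fix $\theta$ such that this is at most $\frac12$. Then
$$\|\nu_z\pi_q\|\le Ct/\rho+\tfrac12\|\nu_z\pi_q\|\,,$$
which is the claim.

For general $z$, we may assume that $|z-q|/\rho$ is small. Apply the first case at the foot point $x\in L$ of $z$, and compare $\pi_x$ with $\pi_q$ by \eqref{eq: federer}.
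\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: regular}]
At regular points $q,z$ the vertical spaces have equal dimension, so $\|\pi_z-\pi_q\|=\|\nu_z\pi_q\|$. Cover $K$ by finitely many balls $B_R(p)$, and combine Proposition \ref{prop: linear} with Theorem \ref{thm: local}.
\end{proof}

\subsection{The key estimate}
The factor $1/\rho$ in Proposition \ref{prop: linear} cannot be removed in general. It can be removed for a vector which satisfies the desired estimate on all scales above $\rho$.

\begin{prop}\label{prop: key}
Let $P$ be transnormal, $q\in B_R(p)$ and $w\in V_q$. Assume that $|w|\le\Lambda$ and
$$|\nu_zw|\le\Lambda\,(\rho(q)+|z-q|)\qquad\text{for all } z\in U\,.$$
Then $|\nu_zw|\le C\Lambda\,|z-q|$ for all $z\in U$.
\end{prop}

The reason is that a direction in which $L$ bends strongly becomes horizontal at a nearby focal point, and so it is almost orthogonal to $w$. The horizontality of focalizing directions also underlies Wilking's work on dual foliations \cite{Wilking}.

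\begin{proof}
We may assume $\Lambda=1$. Steps 1 and 2 only use $q\in B_{2R}(p)$.

\emph{Step 1: We have $\|D^2f(\sigma)(w,\cdot)\|\le C$ for almost all $\sigma$.}

Let $x=q+\sigma+f(\sigma)$ and $\eta\in H_x$ be as in Lemma \ref{lem: jacobi}. Put $\tilde w=w+Df(\sigma)w\in V_x$. Since $\|Df\|\le1$,
$$|\tilde w-w|\le C|\nu_xw|\le C\rho\,.$$
Let $J$ be an $L$-Jacobi field with $J(0)\ne0$ and $J(t)=0$, where $0<|t|\le T$. From \eqref{eq: focal} and $\|S_\eta\|\le C/\rho$ we get $\rho\le C|t|$. The point $z=\exp_x(t\eta)$ lies in $B_{3R}(p)$, and the assumption gives $|\nu_zw|\le C|t|$.

We claim that $J'(t)\in H_z$. Let $\gamma_s$ be the family from Lemma \ref{lem: jacobi}, and let $u\in V_z$. Since $\gamma_s(t)=z+o(s)$, Proposition \ref{prop: linear} at the point $z$ gives $|\nu_{\gamma_s(t)}u|=o(s)$. Here we only need $\rho(z)>0$. By (F4), $\dot\gamma_s(t)$ is horizontal. Therefore
$$o(s)=g_{\gamma_s(t)}(\dot\gamma_s(t),u)=s\,g_z(J'(t),u)+o(s)\,,$$
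which proves the claim.

By \eqref{eq: focal}, in the chart we have $J(0)=-tJ'(t)+O(|t|\,|J(0)|)$. The claim now gives
$$|g_x(\tilde w,J(0))|\le C\big(|\tilde w-w|+|t|+|\nu_zw|\big)|J(0)|\le C|t|\,|J(0)|\,.$$
By Lemma \ref{lem: focal}, $|S_\eta\tilde w|\le C$.

For $e\in V_q$ and $\tilde e=e+Df(\sigma)e$ we have
$$g_x(S_\eta\tilde w,\tilde e)=g_x\big(\eta,\,D^2f(\sigma)(w,e)+\Gamma(\tilde w,\tilde e)\big)\,.$$
For almost every $\sigma$, our bound holds for almost all $\eta$ in the unit ball of $H_x$. Hence $|\nu_xD^2f(\sigma)(w,e)|\le C|e|$. As $D^2f$ takes values in $V_q^\perp$ and $\|Df\|\le1$, Step 1 follows.

\emph{Step 2: The conclusion holds on the graph of $f$, and on horizontal geodesics of length $\theta_0\rho$ from $q$.}

The weak Hessian $D^2f$ is symmetric. So Step 1 bounds both the differential of $\partial_wf$ and the derivative of $Df$ in the direction $w$. Since $Df$ is continuous, we obtain, for all $\sigma$ and all small $\eps>0$,
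$$|Df(\sigma)w|\le C|\sigma|,\qquad\|Df(\eps w)\|\le C\eps\,.$$
The first inequality gives $|\nu_xw|\le C|x-q|$ for $x$ on the graph. The second allows us to apply Lemma \ref{lem: transport} with $r=\theta_0\rho$ and a constant $C$ in place of $\Lambda$. Indeed, $|\nu_{\gamma(r)}w|\le\rho+2r\le Cr$. With the resulting vector $a$ and Proposition \ref{prop: linear}, we get
$$|\nu_{\gamma(t)}w|\le|\nu_{\gamma(t)}a|+\|\nu_{\gamma(t)}\pi_q\|\cdot|w-a|\le Ct+C\,\frac t\rho\,r\le Ct\,.$$

\emph{Step 3: The general case.} If $|z-q|\ge c\rho$, the conclusion follows from the assumption. Otherwise, for small $c$, the foot point $x\in L$ of $z$ lies on the graph and $d(x,z)\le\theta_0\rho$. Put $w'=\pi_xw$. By Step 2, $|w-w'|\le C|x-q|\le C|z-q|$. Since $\rho(x)=\rho$, the pair $(x,w')$ satisfies the assumption with a constant $C$ in place of $\Lambda$. Step 2 at the point $x$ gives $|\nu_zw'|\le C|z-x|$. Adding the two estimates finishes the proof.
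\end{proof}

\section{Vector fields and slices}\label{sec: fields}

\subsection{Extension of vertical vectors}
We extend a vector over one stratum after another. The scheme is modelled on the construction of vector fields on Mostowski's Lipschitz stratifications \cite{Mostowski}.

\begin{thm}\label{thm: extend}
Let $P:M\to Y$ be a transnormal local submetry, $p\in M$ and $v\in V_p$. Then there is a vertical Lipschitz vector field $X$ with compact support and $X(p)=v$.
\end{thm}

\begin{proof}
Use the setting of Subsection \ref{subsec: setting}, so that $P(p)\in Y^{l_0}$. For $l_0\le l\le m$, put
$$A_l=B_{2^{-l}R}(p)\cap P^{-1}(Y^{<l+1})\,.$$
By induction on $l$, we construct Lipschitz maps $X_l:U\to\R^n$ with $X_l(p)=v$ and
\begin{equation}\label{eq: induction}
|\nu_zX_l(q)|\le C|z-q|\qquad\text{for all } q\in A_l,\ z\in U\,.
\end{equation}
Here constants may also depend on $v$. Let $X=X_{l-1}$ if $l>l_0$, and let $X\equiv v$ if $l=l_0$. We first show that
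\begin{equation}\label{eq: weak}
|\nu_zX(q)|\le C(\rho(q)+|z-q|)\qquad\text{for all } q\in A_l,\ z\in U\,.
\end{equation}

If $l=l_0$, then $\rho\ge c$ on $A_l$ by Theorem \ref{thm: local}, and \eqref{eq: weak} is trivial. Let $l>l_0$ and $\delta=d(P(q),Y^{<l})$. Then $\delta\le d(q,p)$. So there is $q^*\in A_{l-1}$ with $d(q,q^*)=\delta$. Either $\delta=0$, or $P(q)\in Y^l$ and Theorem \ref{thm: local} applies. In both cases $\delta\le C\rho(q)$. Now \eqref{eq: weak} follows from the inductive hypothesis at $q^*$ and the Lipschitz continuity of $X$.

For $q\in A_l$, define $X_l(q)=\pi_qX(q)$. By \eqref{eq: weak} with $z=q$,
$$|X(q)-X_l(q)|=|\nu_qX(q)|\le C\rho(q)\,.$$
Hence $X_l(q)$ also satisfies \eqref{eq: weak}. Proposition \ref{prop: key} now gives \eqref{eq: induction}.

It remains to check that $X_l$ is Lipschitz on $A_l$. Let $q,q'\in A_l$, labelled so that $\rho(q)\le\rho(q')$. Then
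$$X_l(q')-X_l(q)=\pi_{q'}\big(X(q')-X(q)\big)+\pi_{q'}\nu_qX(q)-\nu_{q'}X_l(q)\,.$$
The first term is $O(|q-q'|)$, and so is the third, by \eqref{eq: induction}. For the second, note that $\pi_{q'}\nu_q$ is the adjoint of $\nu_q\pi_{q'}$. Proposition \ref{prop: linear} at the point $q'$ gives
$$|\pi_{q'}\nu_qX(q)|\le\|\nu_q\pi_{q'}\|\cdot|\nu_qX(q)|\le C\,\frac{|q-q'|}{\rho(q')}\,\rho(q)\le C|q-q'|\,.$$
Extend $X_l$ coordinatewise to a Lipschitz map on $U$. This completes the induction.

By \eqref{eq: induction} with $z=q$, the field $X_m$ is vertical on the ball $A_m$. Multiply it by a cutoff function.
\end{proof}

The flow of a vertical Lipschitz field $X$ preserves every fiber. Indeed, for an integral curve $\alpha$, the Lipschitz curve $P\circ\alpha$ has speed $|DP(X)|=0$.

\begin{proof}[Proof of Theorem \ref{thm: fields}]
By Theorem \ref{thm: extend}, (1) implies (2). By (F4), (3) implies (1).

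Assume (2). Running the flows backwards shows that each convex cone $V_z$ is symmetric, and hence linear. Vertical fields which form a basis of $V_p$ also form a basis of $V_z$ at all nearby points with $\dim V_z=\dim V_p$. Each of the sets $\{z:\dim V_z=k\}$ is second countable. So there are countably many vertical Lipschitz fields $X_j$ with compact supports which span every $V_z$.

If $\eps_j>0$ decrease fast enough, then $E=\sum_j\eps_j\,g(X_j,\cdot)X_j$ is a locally Lipschitz field of symmetric endomorphisms. Its kernel at $z$ is $H_z$, so its image is $V_z$. Apply $E$ to finitely many locally Lipschitz vector fields which span $TM$. This proves (3).
\end{proof}

\subsection{The slice theorem}
Let $F$ be a map defined near the origin of a Euclidean space, with $F(0)=0$, and let $A$ be linear. We write $F\sim A$ if $F-A$ is $Cr$-Lipschitz on the ball of radius $r$, for all small $r$. This relation is compatible with composition. If $F\sim I$, then $F$ is a homeomorphism between neighborhoods of the origin, and $F^{-1}\sim I$.

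\begin{proof}[Proof of Theorem \ref{thm: slice}]
By (F4), we may restrict $P$ to a ball around $p$ and assume that it is transnormal. In the chart of Subsection \ref{subsec: setting}, we have the orthogonal decomposition $T_pM=\R^n=V_p\oplus H_p$. By \eqref{eq: pair}, $\exp_p\sim I$.

We claim that $\Pi^L\sim\pi_p$. For $z_0,z_1\in B_r(p)$, let $\gamma_i:[0,r]\to M$ be the geodesic from $\Pi^L(z_i)$ to $z_i$. Put $\Delta=\gamma_1-\gamma_0$ and $N=|\Delta(0)|+r|\dot\Delta(0)|$. Since $L$ is $\mathcal C^{1,1}$ and the $\gamma_i$ are normal to it, $\Delta(0)$ lies within $CrN$ of $V_p$, and $r\dot\Delta(0)$ lies within $CrN$ of $H_p$. By \eqref{eq: pair},
$$\pi_p(z_1-z_0)=\Delta(0)+O(rN),\qquad\nu_p(z_1-z_0)=r\dot\Delta(0)+O(rN)\,.$$
For small $r$ this gives $N\le C|z_1-z_0|$, and the claim follows.

By Theorem \ref{thm: extend}, there are vertical Lipschitz fields $X_v$, linear in $v\in V_p$, with $X_v(p)=v$. For small $v\in V_p$ and $h\in H_p$, let $\Phi(v+h)$ be the image of $\exp_p(h)$ under the time-one flow of $X_v$. The flow preserves fibers. Hence, by (F2) and Subsection \ref{subsec: bounded},
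\begin{equation}\label{eq: conj}
P(\Phi(v+h))=P(\exp_p(h))=\exp_y(D_pP(v+h))\,,
\end{equation}
and this point does not depend on $v$.

Let $\alpha_0,\alpha_1$ be the flow lines belonging to two vectors $v_i+h_i$ of length less than $r$. They stay in $B_{Cr}(p)$, and
$$\dot\alpha_1-\dot\alpha_0=(v_1-v_0)+O\big(r|v_1-v_0|+r|\alpha_1-\alpha_0|\big)\,.$$
By Gronwall's inequality and $\exp_p\sim I$, we get $\Phi\sim I$.

Finally, define
$$\Theta(v+h)=\pi_p\big(\Pi^L(\Phi(v+h))\big)+h\,,\qquad\Psi=\Phi\circ\Theta^{-1}\,.$$
Here $\Theta\sim I$, so $\Psi$ is defined near the origin and $\Psi\sim I$. On $B_r(p)$, the Riemannian and Euclidean distances differ by a factor $1+O(r)$. This proves (1). The map $\Theta$ preserves the component $h$, so (2) follows from \eqref{eq: conj}.

By construction, $\pi_p(\Pi^L(\Psi(v+h)))=v$. Since $\pi_p$ is injective on $L$ near $p$, the point $\Pi^L(\Psi(v+h))$ does not depend on $h$. As $\Psi(v)\in L$ by (2), this proves (3).
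\end{proof}

\end{document}
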